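\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Lexp}{exp_L}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\A}{\mathfrak A}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\title[Convergence radii of the Magnus and BCH expansions]
{A short proof of the convergence radii of the Magnus and
Baker--Campbell--Hausdorff expansions in Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
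Lakos proved that, in general Banach algebras, the cumulative convergence radius
is $2$ for the Magnus expansion and $\mathrm C_2=2.89847930\ldots$ for the
Baker--Campbell--Hausdorff series. We give a short, self-contained proof, which
includes the logarithmic formulae, the behaviour at both radii, and the digits
of $\mathrm C_2$. The radius $2$ comes from the Cauchy--Schwarz inequality.
Both radii are shown to be sharp by real operators having a one-dimensional
eigenspace with negative eigenvalue.
\end{abstract}
\maketitle

\section*{Introduction}

\textbf{General introduction.}
The expansion of Magnus \cite{M} is a series for the logarithm of a time-ordered
exponential. For a product of two exponentials it becomes the
Baker--Campbell--Hausdorff (BCH) series. We consider how large the cumulative
norm of the data may be if the series is to converge in every Banach algebra.

Convergence below $2$ goes back, in somewhat narrower settings, to Thompson
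\cite{Th} (1989) for the BCH series and to Moan, Oteo \cite{MO} (2001) for the
Magnus expansion. They estimate the coefficients found by Goldberg \cite{G} and
by Mielnik, Pleba\'nski \cite{MP}. For Hilbert space operators the Magnus radius
is $\pi$, see Moan, Niesen \cite{MN} and Casas \cite{Ca}, and cf.~Sch\"affer
\cite{S1}. The general problem was settled by Lakos \cite{L1} (2017), who later
treated uniformly convex algebras \cite{LA} and finite dimensional ones
\cite{LE}.

\textbf{Outline of content.}
We prove the main result of \cite{L1}, which consists of the following statements.
\begin{itemize}
\item[(A)] The Magnus expansion converges absolutely to the logarithm of the
time-ordered exponential if the cumulative norm is less than $2$, or if it equals
$2$ and the measure has a Bochner integrable density (Theorem \ref{th:A}).
\item[(B)] It can diverge for a measure of cumulative norm $2$, and for a finite
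product of exponentials of any cumulative norm greater than $2$
(Theorem \ref{th:B}).
\item[(C)] The BCH series converges absolutely, monomial by monomial, to
$\log(\e^X\e^Y)$ if $|X|+|Y|<\mathrm C_2$. For $|X|+|Y|=\mathrm C_2$ it can
diverge, and $\e^X\e^Y$ need not be an exponential (Theorem \ref{th:C}).
\item[(D)] $\mathrm C_2=2.89847930\ldots$, and the extremal norms are
$|X|=|Y|$ (Theorem \ref{th:D}).
\end{itemize}

Section \ref{sec:spec} proves (A)--(C) by deciding whether the spectrum of the
time-ordered exponential can meet the negative axis. No coefficient of either
expansion is computed. One integral inequality and its equality case replace
the Eulerian generating function, the chronological decompositions and the delay
estimates of \cite{L1}. Explicit eigenvectors replace the algebra of power series
in continuous variables and the analysis of singular resolvent integrals.
Section \ref{sec:val} proves (D). In \cite{L1} this rests on a numerical
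localization in three variables, followed by a numerical concavity test. Here an
inequality in closed form removes one variable, and the remaining arithmetic is
displayed in two tables. Ideas taken from earlier work are identified in the
notes after the proofs, but no result of \cite{L1} is assumed.

\textbf{General notation and terminology.}
$\A$ is a real or complex unital Banach algebra, complexified when spectra are
taken. If the spectrum of $A\in\A$ avoids $(-\infty,0]$, its principal logarithm is
\begin{equation}\label{eq:log}
\log A=\int_0^1(A-1)\bigl(\lambda+(1-\lambda)A\bigr)^{-1}\,\dd\lambda .
\end{equation}
An \emph{ordered measure} $\phi$ is an atomless $\A$-valued measure of finite
variation on an interval, which we take to be $[0,1]$. Its variation measure is
$|\phi|$ and its \emph{cumulative norm} is $\int|\phi|$. The solution of
$U(t)=1+\int_0^t\phi\,U$ ends at the time-ordered exponential
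\[
U(1)=\Lexp(\phi)=1+\sum_{k\ge1}\int_{t_1\le\dots\le t_k}\phi(t_k)\cdots\phi(t_1).
\]
(For the opposite ordering, reverse the interval.) The \emph{Magnus expansion} is
the series $\sum_{k\ge1}\mu_k(\phi)$, where
\[
\log\Lexp(z\phi)=\sum_{k\ge1}\mu_k(\phi)z^k\qquad\text{for small }z .
\]
The usual commutator expressions for these terms will not be needed. A piecewise
constant density gives a product $\e^{X_n}\cdots\e^{X_1}$, of cumulative norm
$\sum|X_j|$. For two factors, $\mu_k$ is the part of degree $k$ of the BCH series.

\section{The spectral approach}\label{sec:spec}

\subsection{Criteria for convergence and divergence}

\begin{lemma}\label{lem:crit}
Let $E(z)=\Lexp(z\phi)$.

(a) If the spectrum of $E(z)$ avoids $(-\infty,0]$ whenever $|z|\le1$, then the
Magnus expansion converges absolutely to $\log E(1)$.

(b) Let $\A$ be the algebra of bounded operators on a real Banach space. If $E(1)$
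has a negative eigenvalue with one-dimensional eigenspace, then $E(1)$ is not an
exponential in $\A$, and the Magnus expansion diverges.
\end{lemma}

\begin{proof}
(a) $E$ is entire. By compactness, the inverses in \eqref{eq:log} exist for
$A=E(z)$ on a disc of radius greater than $1$. There $\log E(z)$ is holomorphic,
so it is the sum of its absolutely convergent Taylor series.

(b) If $E(1)=\e^Z$, then $Z$ commutes with $E(1)$, so it acts on the eigenspace as
a real scalar $c$. The eigenvalue would then be $\e^c>0$. If the Magnus expansion
converged to some $Z$, we would have $\exp\sum\mu_k(\phi)z^k=E(z)$ for $|z|<1$,
and Abel's theorem would give $\e^Z=E(1)$.
\end{proof}

\begin{note}
Part (a) is the scheme used by Moan, Niesen \cite{MN}; it also appears in
\cite{Ca} and \cite{L1}. The obstruction in (b) is classical for matrices, see
Culver \cite{Cu}. The absence of a real logarithm is used to prove divergence
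in \cite{MN}.
\end{note}

\subsection{The Magnus expansion}

\begin{theorem}[Moan, Oteo \cite{MO} (2001), Lakos \cite{L1} (2017)]\label{th:A}
Let $r=\int|\phi|$. Suppose that $r<2$, or that $r=2$ and $\phi=A(t)\,\dd t$ with
$A$ Bochner integrable. Then
\[
\sum_{k\ge1}|\mu_k(\phi)|<\infty\qquad\text{and}\qquad
\sum_{k\ge1}\mu_k(\phi)=\log\Lexp(\phi).
\]
\end{theorem}

\begin{proof}
The hypothesis passes to $z\phi$ for $|z|\le1$. By Lemma \ref{lem:crit}(a), it is
enough to show that $M=\lambda+(1-\lambda)U(1)$ is invertible for
$\lambda\in[0,1]$. It even suffices to find a left inverse: reversing both the
interval and the multiplication of $\A$ leaves $M$ unchanged, so the same argument
gives a right inverse.

Suppose that $M$ has no left inverse. Then the closure $J$ of $\A M$ is a proper
left ideal. The continuous curve $v(t)=U(t)+J$ in the Banach module $\A/J$ satisfies
\[
v(0)\ne0,\qquad \dd v=\phi\,v,\qquad \lambda v(0)+(1-\lambda)v(1)=0 .
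\]
The last two relations give
\begin{equation}\label{eq:green}
v(t)=\lambda\int_0^t\phi\,v-(1-\lambda)\int_t^1\phi\,v .
\end{equation}
Put $L(t)=\int_0^t|v|\,|\phi|$, a continuous nondecreasing function. Then
\begin{equation}\label{eq:point}
|v(t)|\le\lambda L(t)+(1-\lambda)\bigl(L(1)-L(t)\bigr).
\end{equation}
Taking $t=0$ shows that $L(1)>0$. Integrate \eqref{eq:point} against
$\dd L=|v|\,|\phi|$, and then apply the Cauchy--Schwarz inequality:
\begin{equation}\label{eq:CS}
0<\int|v|^2\,|\phi|\ \le\ \frac{L(1)^2}2\ \le\ \frac r2\int|v|^2\,|\phi| .
\end{equation}
This is a contradiction if $r<2$.

Let $r=2$ and $\phi=A(t)\,\dd t$. Both weak inequalities in \eqref{eq:CS} are now
equalities. By the second one, $|v|$ is constant $|\phi|$-almost everywhere.
Rescale $v$ so that the constant is $1$; then $L(t)=\int_0^t|\phi|$ and $L(1)=2$.
By the first one, \eqref{eq:point} is an equality $|\phi|$-almost everywhere, which
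forces $\lambda=\frac12$. Choose a Lebesgue point $t\in(0,1)$ of $A$ with
$A(t)\neq0$ and $|v(t)|=1$. By \eqref{eq:green},
\[
v(t-\varepsilon)+v(t+\varepsilon)
=\int_0^{t-\varepsilon}\phi\,v-\int_{t+\varepsilon}^1\phi\,v .
\]
Since $v$ is differentiable at $t$, the left side has norm $2+o(\varepsilon)$. The
right side has norm at most $2-2|A(t)|\varepsilon+o(\varepsilon)$. This is
impossible for small $\varepsilon>0$.
\end{proof}

\begin{note}
The weights $\lambda$ and $\lambda-1$ in \eqref{eq:green} are those of the
resolvent expansion of \cite{MP}; resolvent kernels are studied in \cite{LA}.
In the equality case, $v$ joins two antipodal points of a unit sphere by a path of
length $2$ on that sphere. Such curves are familiar from the work of Sch\"affer
\cite{S2} and Harrell, Karlovitz \cite{HK} on girth and flat Banach spaces. The
idea that they cannot be differentiable comes from that theory.
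\end{note}

\begin{theorem}[Lakos \cite{L1} (2017)]\label{th:B}
There is an ordered measure of cumulative norm $2$ whose Magnus expansion
diverges. For each $r>2$ there is one of cumulative norm $r$ with a piecewise
constant density.
\end{theorem}

\begin{proof}
On the real Banach space $C[0,1]$, define for an interval $I\subset[0,1]$
\[
(\phi(I)g)(s)=2\int_I\sgn(s-\tau)\,g(\tau)\,\dd\tau .
\]
The norm of $\phi(I)$ is twice the length of $I$, so $\int|\phi|=2$. The equation
$\dd v=\phi\,v$ reads
\[
v_t(s)=v_0(s)+2\int_0^t\sgn(s-\tau)\,v_\tau(\tau)\,\dd\tau .
\]
It has the solution $v_t(s)=1-2|s-t|$, for which $v_1=-v_0$. Conversely, any
solution with $v_1=-v_0$ satisfies \eqref{eq:green} with $\lambda=\frac12$, that is,
\[
v_t(s)=\int_0^1\sgn(t-\tau)\sgn(s-\tau)\,v_\tau(\tau)\,\dd\tau .
\]
Setting $s=t$ shows that $v_t(t)$ is constant, and this constant determines $v$.
Thus $-1$ is an eigenvalue of $\Lexp(\phi)$ with one-dimensional eigenspace, and
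Lemma \ref{lem:crit}(b) applies.

Now cut $[0,1]$ into $n\ge3$ equal parts. The time-ordered exponential of the $j$th
part is within $\e^{2/n}-1<1$ of the identity. It therefore equals $\e^{X_j}$ for a
real operator with $|X_j|\le-\log(2-\e^{2/n})$. So
$\e^{X_n}\cdots\e^{X_1}=\Lexp(\phi)$ and $\sum|X_j|\le2+O(1/n)$. Take $n$ so large
that this sum is below $r$, and append scalar factors $\e^c\e^{-c}$ to reach $r$
exactly. Lemma \ref{lem:crit}(b) applies again.
\end{proof}

\begin{note}
The counterexample of \cite{L1} is the tautological measure of a free algebra;
the device of replacing short pieces by their logarithms is taken from there. The
closest concrete predecessors of the example above are the $n\times n$ matrix
counterexamples of cumulative norm $2n/(n-1)$ in \cite{LE}.
\end{note}

\subsection{The Baker--Campbell--Hausdorff expansion}

For real $a$, and for $|z|<\pi$ and $0\le x<\pi$, put
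\[
\tanh\frac{a+z}2=\sum_{n\ge0}t_n(a)z^n,\qquad
T_a(x)=\sum_{n\ge1}|t_n(a)|x^n,\qquad \sigma(a)=\sech\frac a2 .
\]
Both $T_a$ and $\sigma$ are even in $a$. Differentiation gives, for $n\ge1$,
\begin{equation}\label{eq:rec}
t_1=\frac{1-t_0^2}2=\frac{\sigma^2}2,\qquad
t_n'=(n+1)t_{n+1}=-\frac12\sum_{j=0}^nt_jt_{n-j}.
\end{equation}
The partial fraction expansion of $\tanh$ gives, for $n\ge1$,
\begin{equation}\label{eq:pf}
t_n(a)=4(-1)^n\sum_{k=1,3,5,\ldots}\Rea\,(a+k\pi\ii)^{-n-1}.
\end{equation}
Since $\sum k^{-2}=\pi^2/8$ and $\sum k^{-4}=\pi^4/96$ over these $k$, we have
\begin{equation}\label{eq:bd}
|t_n|\le5\,\pi^{-n-1}\quad(n\ge1),\qquad |t_n|\le4.06\,\pi^{-n-1}\quad(n\ge3).
\end{equation}
In particular, $T_a(x)$ is jointly continuous. It is strictly increasing in $x$. Let
\[
\rho_a(z)=\frac{\e^{a/2}(\e^z-1)}{1+\e^{a+z}}=\frac1{\sigma(a)}\sum_{n\ge1}t_n(a)z^n .
\]
Expanding both sides verifies the identity
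$(1+s)(1+sAB)=(1+sA)(1+sB)+s(A-1)(B-1)$. For $|X|,|Y|<\pi$ it gives
\begin{equation}\label{eq:fact}
(1+\e^a)(1+\e^a\e^X\e^Y)=(1+\e^{a+X})\bigl(1+\rho_a(X)\rho_a(Y)\bigr)(1+\e^{a+Y}).
\end{equation}
The two outer factors on the right are invertible, because $1+\e^{a+z}\ne0$ for
$|z|<\pi$.

\begin{defin}
A triple $(a,x,y)$ of real numbers is \emph{critical} if
\[
x,y\ge0,\qquad x+y\le2.9,\qquad T_a(x)T_a(y)=\sigma(a)^2 .
\]
\end{defin}

\begin{lemma}\label{lem:shift}
Let $(a,x,y)$ be critical. There are operators $X,Y$ on real $\ell^1$, with $|X|=x$
and $|Y|=y$, such that $-\e^{-a}$ is an eigenvalue of $\e^X\e^Y$ with
one-dimensional eigenspace. Moreover, $|a|\le x+y$.
\end{lemma}

\begin{proof}
Write $\rho_a(z)=\sum c_nz^n$ and choose $\varepsilon_n=\pm1$ with
$\varepsilon_nc_n=|c_n|$. Split the standard basis of $\ell^1$ into two sequences
$(e_n)_{n\ge1}$ and $(f_n)_{n\ge1}$, and set
\[
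Xe_n=xe_{n+1},\qquad Xf_n=x\varepsilon_ne_1,\qquad
Yf_n=yf_{n+1},\qquad Ye_n=-y\varepsilon_nf_1 .
\]
These operators have norms $x$ and $y$. Let $P=\rho_a(X)$ and $Q=\rho_a(Y)$, and
consider the nonzero vectors $p=\sum c_nx^ne_n$ and $q=\sum c_ny^nf_n$. Then
$Pf_n=\varepsilon_np$ and $Qe_n=-\varepsilon_nq$, so
\[
Qp=-\frac{T_a(x)}{\sigma(a)}\,q,\qquad Pq=\frac{T_a(y)}{\sigma(a)}\,p,\qquad PQp=-p .
\]
Conversely, let $w=-PQw$. Like every vector in the range of $P$, the vector $w$
lies in the closed span of the $e_n$. Hence $Qw\in\mathbb Rq$ and
$w\in\mathbb Rp$. So $1+PQ$ has a one-dimensional kernel, and by \eqref{eq:fact}
so has $1+\e^a\e^X\e^Y$.

Applied to the critical triple $(-|a|,x,y)$, this gives
$\e^{|a|}\le|\e^X\e^Y|\le\e^{x+y}$.
\end{proof}

The critical triples therefore form a compact set. It is nonempty by the direct
evaluation \eqref{eq:upper} below. We define
\[
\mathrm C_2=\min\{x+y:\ (a,x,y)\text{ is critical}\}.
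\]

\begin{theorem}[Lakos \cite{L1} (2017)]\label{th:C}
If $|X|+|Y|<\mathrm C_2$, then the BCH series converges to $\log(\e^X\e^Y)$, and it
converges absolutely as a series of monomials. There are elements $X,Y$ of a Banach
algebra with $|X|+|Y|=\mathrm C_2$ for which the series diverges and $\e^X\e^Y$ is
not an exponential.
\end{theorem}

\begin{proof}
Let $x=|X|$, $y=|Y|$ and $x+y<\mathrm C_2$. Then $T_a(x)T_a(y)<\sigma(a)^2$ for
every $a$, since otherwise shrinking $(x,y)$ would produce a critical triple with
sum below $\mathrm C_2$. Thus $|\rho_a(zX)\rho_a(zY)|<1$ for $|z|\le1$. By
\eqref{eq:fact}, the invertible element $\e^{zX}\e^{zY}$ has no negative number in
its spectrum, and Lemma \ref{lem:crit}(a) applies.

For convergence by monomials, apply this conclusion to $x\xi$ and $y\eta$ in the
algebra of power series in noncommuting variables $\xi,\eta$, normed by the sum of
the absolute values of the coefficients.

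The counterexample follows from Lemmas \ref{lem:shift} and \ref{lem:crit}(b).
\end{proof}

\begin{note}
With $\lambda=1/(1+\e^a)$, formula \eqref{eq:fact} is the resolvent factorization
of \cite[Section 3]{L1}, and criticality is the condition
$\lambda(1-\lambda)\Gamma^{(\lambda)}(x)\Gamma^{(\lambda)}(y)=1$ found there. The
signs $\varepsilon_n$ also occur there, as a means of producing a nonintegrable
singularity in $\lambda$. Here they are built into the operators.
\end{note}

\begin{remark}
Our counterexamples are real, and their series still diverge after
complexification. Also, for a critical triple, $\e^{x\xi}\e^{y\eta}$ is not an
exponential even in the complex algebra of power series used above. Indeed, any
logarithm would differ from the formal BCH series by a constant. That series would
then have finite norm, and so would converge for the operators of
Lemma \ref{lem:shift}.
\end{remark}

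\section{The value of the constant $\mathrm C_2$}\label{sec:val}

\subsection{Reduction to equal norms}

\begin{lemma}\label{lem:bal}
If $(a,x,y)$ is critical, $x\ne y$ and $m=(x+y)/2$, then $T_a(m)>\sigma(a)$.
Consequently, every critical triple with $x+y=\mathrm C_2$ has $x=y$.
\end{lemma}

\begin{proof}
Put $d=(x-y)/2$, so that $xy+d^2=m^2$, and let $S(w)=T_a(w)/w^2$. Then
\[
\sigma=xy\sqrt{S(x)S(y)}\le xy\,\frac{S(x)+S(y)}2=xy\bigl(S(m)+d^2S[x,m,y]\bigr),
\]
where $S[x,m,y]$ is the second divided difference. The second divided difference
of $1/w$ is $1/(xmy)$, and that of $w^{j+2}$ is the complete homogeneous polynomial
$h_j=h_j(x,m,y)\ge0$. Hence
\[
\sigma\le\frac{xy}{m^2}\,T_a(m)+\frac{d^2}{m^2}\,(t_1m+H),\qquad
H=m^2xy\sum_{j\ge0}|t_{j+4}|\,h_j .
\]
The right side is a convex combination, so it suffices to prove $t_1m+H<\sigma$.

For $|\zeta|\le1$ we have
$4|\Rea\zeta|\le2\sqrt2\bigl((\Rea\zeta)^2+\frac12\bigr)\le2\sqrt2+\sqrt2\Rea(\zeta^2)$.
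Apply this to $\zeta=(\pi/(a+\pi\ii))^{n+1}$ in the first term of \eqref{eq:pf}, and
bound the other terms using $4(3^{-5}+5^{-5}+\cdots)<0.02$. With
$\omega=(a+\pi\ii)^2/\pi$ we obtain
\[
|t_n|\le2.85\,\pi^{-n-1}+\sqrt2\Rea(\omega^{-n-1})\qquad(n\ge4).
\]
Here $|\omega|\ge\pi$ and $\Rea\omega=|\omega|-2\pi$. So, for $0\le w\le\pi$,
\[
|\omega-w|^2=(|\omega|-w)^2+4\pi w\ge(\pi+w)^2 .
\]
Using $\sum_jh_jw^{-j-5}=1/\bigl(w^2(w-x)(w-m)(w-y)\bigr)$ at $w=\pi$ and
$w=\omega$, we get
\begin{align*}
H&\le\frac{m^2}{\pi^2}\left(\frac{2.85\,xy}{(\pi-x)(\pi-m)(\pi-y)}
+\frac{\sqrt2\,xy}{(\pi+x)(\pi+m)(\pi+y)}\right)\\
&\le\frac{m^4}{\pi^2}\left(\frac{2.85}{(\pi-m)^3}+\frac{\sqrt2}{(\pi+m)^3}\right)<0.271 .
\end{align*}
The second step uses $(\pi\pm x)(\pi\pm y)=\pi(\pi\pm2m)+xy$ and $xy\le m^2$. The
third uses monotonicity in $m\le1.45$. On the other hand, $|a|\le2.9$ implies
$0.4\le\sigma\le1$, and therefore $\sigma-t_1m\ge\sigma-0.725\,\sigma^2\ge0.275$.

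Thus $T_a(m)>\sigma(a)$. It follows that $(a,m',m')$ is critical for some $m'<m$,
which proves the last assertion.
\end{proof}

\subsection{The digits}

Fix the test values
\[
m_0=1.44923965,\qquad a_0=2\artanh0.28269=0.5812066\ldots,
\]
and put
\[
\theta=\frac{m_0}\pi=0.461307\ldots,\qquad V_n=t_nm_0^n,\qquad
D(a)=\sigma(a)-\sum_{n\ge1}|V_n(a)| .
\]
By \eqref{eq:rec} and \eqref{eq:bd},
\begin{equation}\label{eq:V}
|V_n|\le1.3\,\theta^n\quad(n\ge3),\qquad |V_n'|\le0.412\,(n+1)\theta^n\quad(n\ge2).
\end{equation}
Starting from $t_0=0.28269$, the recursion \eqref{eq:rec} gives the rational
numbers $V_n(a_0)$. They are listed in Table \ref{tab:1}.

\begin{table}[ht]
\[
\begin{array}{rr|rr|rr}
n&10^{11}V_n(a_0)&n&10^{11}V_n(a_0)&n&10^{11}V_n(a_0)\\\hline
1& 66671281999&11& 12245965&21&-4905\\
2&-13657130640&12&  6569395&22& 3067\\
3& -8871551897&13& -3603963&23&  503\\
4&  4207607579&14&  -756938&24& -714\\
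5&  1099318623&15&   866482&25&   14\\
6& -1045295915&16&    12746&26&  145\\
7&   -53066771&17&  -180393&27&  -27\\
8&   223785990&18&    27149&28&  -25\\
9&   -26027117&19&    32637&29&   10\\
10&  -41749662&20&   -10973&30&    4
\end{array}
\]
\caption{The terms at $a_0$. Each entry has error less than $1$.}\label{tab:1}
\end{table}

The absolute values of the entries add up to $95921132248$, while
$10^{11}\sigma(a_0)=95921132390.1\ldots$. By \eqref{eq:V}, the terms with $n>30$
contribute less than $10^{-10}$ to $D(a_0)$. Therefore
\begin{equation}\label{eq:D0}
10^{-9}<D(a_0)<2\cdot10^{-9}.
\end{equation}
Since $T_{a_0}(x)$ has derivative at least $t_1(a_0)>0.46$, it follows that
\begin{equation}\label{eq:upper}
(a_0,m,m)\text{ is critical for some }m<m_0+5\cdot10^{-9}.
\end{equation}

We also need the rough lower bounds for $D$ in Table \ref{tab:2}. Twenty terms of
the recursion suffice for each of them, the remainder being less than
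$3\cdot10^{-7}$ by \eqref{eq:V}.

\begin{table}[ht]
\[
\begin{array}{l|l|l|l}
a&\text{lower bound for }D(a)&\delta&[a-\delta,\,a+\delta]\\\hline
0    &0.114   &0.385 &[-0.385,\,0.385]\\
0.46 &0.0046  &0.078 &[0.382,\,0.538]\\
0.552&0.00027 &0.018 &[0.534,\,0.570]\\
0.574&0.000016&0.0045&[0.5695,\,0.5785]\\\hline
0.592&0.000036&0.0069&[0.5851,\,0.5989]\\
0.62 &0.00047 &0.025 &[0.595,\,0.645]\\
0.7  &0.0025  &0.057 &[0.643,\,0.757]\\
0.9  &0.018   &0.15  &[0.75,\,1.05]\\
1.35 &0.077   &0.32  &[1.03,\,1.67]\\
2    &0.115   &0.39  &[1.61,\,2.39]\\
2.6  &0.15    &0.4   &[2.2,\,3]
\end{array}
\]
\caption{In every row, $D(a)>\frac34\delta^2+10^{-8}$.}\label{tab:2}
\end{table}

\begin{theorem}[Lakos \cite{L1} (2017)]\label{th:D}
We have
\[
2.89847930<\mathrm C_2<2.89847931 .
\]
If $(a,x,y)$ is critical and $x+y=\mathrm C_2$, then $x=y$, and
$\lambda=1/(1+\e^a)$ satisfies $0.35865<\min(\lambda,1-\lambda)<0.35866$.
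\end{theorem}

\begin{proof}
By Lemma \ref{lem:bal}, a minimizing triple has the form $(a_*,m_*,m_*)$. By
symmetry and Lemma \ref{lem:shift} we may assume $0\le a_*\le2.9$. By
\eqref{eq:upper}, $m_*<m_0+5\cdot10^{-9}$, which is the upper bound for
$\mathrm C_2$. By minimality, the function $D_*(a)=\sigma(a)-T_a(m_*)$ is
nonnegative on $\mathbb R$, and it vanishes at $a_*$.

\emph{Locating $a_*$.} Freeze the signs at $a_*$, by setting
\[
g(a)=\sigma(a)-\sum_{n\ge1}\sgn(t_n(a_*))\,t_n(a)\,m_*^n .
\]
This function is smooth, $g\ge D_*\ge0$ and $g(a_*)=0$. Hence $g'(a_*)=0$. Since
$\sigma''=\sigma(1-2\sigma^2)/4<0.07$, formulae \eqref{eq:rec} and \eqref{eq:bd} give
\[
g''<0.07+4.06\sum_{n\ge1}\frac{(n+1)(n+2)\,1.45^n}{\pi^{n+3}}
=0.07+8.12\left(\frac1{(\pi-1.45)^3}-\frac1{\pi^3}\right)<\frac32 .
\]
Also $\partial_xT_a(x)\le5/(\pi-x)^2<2$ for $x\le1.45$, so $D\le D_*+10^{-8}$.
Together these give
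\[
D(a)\le\tfrac34(a-a_*)^2+10^{-8}\qquad\text{for all }a .
\]
Thus $a_*$ lies in none of the intervals of Table \ref{tab:2}. So
$0.5785<a_*<0.5851$, and $\Delta=|a_*-a_0|$ is less than $0.004$.

\emph{The lower bound.} Table \ref{tab:1} shows that
$|V_n(a_0)|>0.0017\,(n+1)\theta^n$ for $2\le n\le24$; the only close case is $n=16$.
By \eqref{eq:V}, these $V_n$ keep their signs on $|a-a_0|\le0.004$, and so does
$V_1>0$. Hence $F=\sigma-\sum_{n=1}^{24}|V_n|$ is smooth on this interval, with
\[
F^{(j)}=\sigma^{(j)}-m_0^{-j}\sum_{n=1}^{24}(\sgn V_n)\,(n+1)\cdots(n+j)\,V_{n+j}.
\]
From Table \ref{tab:1}, with each number rounded in its last place,
\[
F'(a_0)\approx-0.13557972+0.13558028,\qquad F''(a_0)\approx-0.201+0.842 .
\]
So $|F'(a_0)|<6\cdot10^{-7}$ and $F''(a_0)>0.63$. Further,
$|\sigma'''|=|\sigma t_0(5-6t_0^2)|/8<1$, so \eqref{eq:bd} gives
$|F'''|<1+24.36/(\pi-m_0)^4<4$. Therefore $F''>0.6$ throughout the interval. By
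\eqref{eq:V}, the remainder $F-D$ has Lipschitz constant at most
$0.412\sum_{n\ge25}(n+1)\theta^n<10^{-7}$. It follows that
\begin{equation}\label{eq:loc}
D(a_*)-D(a_0)\ge0.3\,\Delta^2-7\cdot10^{-7}\Delta>-10^{-12}.
\end{equation}
By \eqref{eq:D0}, we get $D(a_*)>0=D_*(a_*)$. Hence $m_*>m_0$, which is the lower
bound for $\mathrm C_2$.

\emph{The parameter $\lambda$.} Now $0<m_*-m_0<5\cdot10^{-9}$. By \eqref{eq:rec} and
\eqref{eq:bd}, the function $D-D_*$ has Lipschitz constant at most
$5\cdot10^{-9}\cdot10/(\pi-1.45)^3<10^{-7}$. So \eqref{eq:loc} yields
\[
0\ge D_*(a_*)-D_*(a_0)\ge0.3\,\Delta^2-8\cdot10^{-7}\Delta ,
\]
and $\Delta<3\cdot10^{-6}$. Since $1/(1+\e^{a_0})=0.358655$ and
$|\dd\lambda/\dd a|\le\frac14$, the number $1/(1+\e^{a_*})$ is within $10^{-6}$ of
$0.358655$.
\end{proof}

\begin{note}
The test values $m_0$ and $a_0$ were chosen from the numbers reported in
\cite{L1}. The proof assumes nothing about their accuracy.
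\end{note}

\end{document}
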